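\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\ex}{\mathop{\rm ex}}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{On tight spans and tropical ranks of doubling metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The combinatorial dimension of a metric space is the supremum of the
dimensions of the tight spans of its finite subspaces.
It is at most one exactly for tree metrics,
and it is infinite already for the circle.
This paper shows that every doubling metric becomes
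finite-dimensional in this sense after a bi-Lipschitz change.
The distortion and the dimension depend only on the doubling constant.
The same bound holds for the directed tight span and for
the tropical rank of the new metric.
Hence every doubling space has a bi-Lipschitz embedding into
an injective metric space of finite combinatorial dimension.
In contrast to Assouad's embedding theorem,
the metric is not replaced by a fractional power.
As an application, we obtain an injective space of finite combinatorial
dimension that has no bi-Lipschitz embedding into $L_1$
or into a CAT(0) space.
We also give consequences for tropical matrices
and for multicommodity flows.
\end{abstract}

\section{Introduction}
A metric space $Y$ is {\em injective} if every $1$-Lipschitz map from
a subspace of a metric space into $Y$ has a $1$-Lipschitz extension
to the whole space.
By a theorem of Isbell~\cite{Isbell}, found again by Dress~\cite{Dress},
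every metric space $(X,d)$ lies in a smallest injective space.
This is the set
\[
E(X) = \{ f \in \RR^X \mid
f(x) = \sup_{y \in X} (d(x,y) - f(y)) \ (x \in X) \}
\]
with the $l_\infty$-metric, known as the {\em tight span}.
For finite $X$ it is a polyhedral complex.
The {\em combinatorial dimension} of $X$ is the supremum
of $\dim E(S)$ over the finite subspaces $S \subseteq X$.
Hirai and Koichi~\cite{HK} constructed a directed tight span and related it
to the tropical polytopes of Develin and Sturmfels~\cite{DS}.
Much of the theory depends on the dimension of these complexes.
One-dimensional complexes describe tree metrics and
their directed versions~\cite{Dress,HK}.
Dimension at most two characterizes bounded fractionality
for the duals of undirected multiflow problems~\cite{Hirai}.
Hyperbolic groups have finite combinatorial dimension~\cite{Lang},
and finite combinatorial dimension
makes convex geodesic bicombings unique~\cite{DL}.

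However, the dimension is governed by exact ties between sums of distances,
and so it is very unstable.
The circle has infinite combinatorial dimension~\cite[Section 4]{DL}.
In this paper we therefore allow the metric
to be changed by a bounded factor.
We consider the standard class of finite-dimensional spaces
in metric geometry:
$X$ is {\em doubling} with constant $\lambda \geq 2$ if every ball
is covered by $\lambda$ balls of half the radius.
We ask the following:
\begin{itemize}
\item {\em Is every doubling metric within a constant factor of
a metric of finite combinatorial dimension?}
\item {\em Are injective spaces of finite combinatorial dimension
subject to the known obstructions to embeddings into
$l_\infty^n$ and into products of trees?}
\end{itemize}
The closest earlier results concern the {\em snowflakes}
$d^\alpha$ $(0 < \alpha < 1)$.
Assouad~\cite{Assouad} proved that every snowflake of a doubling metric has
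a bi-Lipschitz embedding into some $l_\infty^n$; see also \cite{NN}.
Lang and Schlichenmaier~\cite{LS} embedded suitable snowflakes of
spaces of finite Nagata dimension into finite products of trees.
With the maximum metric, these targets are injective and have
finite combinatorial dimension.
But a snowflake changes distances by an unbounded factor,
and both theorems fail for $\alpha = 1$.
For example, the Heisenberg group with its Carnot--Carath\'eodory metric
is doubling, and it has no bi-Lipschitz embedding into
$\RR^n$~\cite{Pansu,Semmes}, into $L_1$~\cite{CK},
or into a CAT(0) space~\cite{Pauls}.
Another doubling space with no such embedding into $\RR^n$
is given in \cite{LP}.

We answer the first question positively, and hence the second negatively.
Our main result is that
{\em every doubling metric $d$ satisfies $d \leq d^* \leq L d$ for
a metric $d^*$ of combinatorial dimension and tropical rank at most $n$,
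where $L$ and $n$ depend only on the doubling constant}
(Theorem~\ref{thm:main}).

In Section~\ref{sec:exchange}, we state the theorem and introduce
the {\em exchange number} of a matrix.
It bounds the dimensions of all the complexes above.
We show that it is enough to find a matrix of bounded exchange number
that is comparable to $d$; the triangle inequality can be restored afterwards.

In Section~\ref{sec:coordinates}, we construct Lipschitz functions
at all places and scales.
Only boundedly many of them are {\em current} at a given place and scale.
A function {\em expires} only where it varies much more slowly
than the current ones (Proposition~\ref{prop:coordinates}).

In Section~\ref{sec:distance}, we rewrite each expired function
in terms of the current ones, using only maxima, minima, and dyadic constants.
This creates the exact ties that we need,
and completes the proof.

In Section~\ref{sec:applications}, we give the applications
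(Corollaries~\ref{cor:heisenberg}, \ref{cor:barvinok}, and \ref{cor:flow}).
We also discuss the limits of the theorem.
In particular, it does not extend to arbitrary directed metrics.

\paragraph{Notation.}
Inequalities between functions are understood pointwise.
The closed ball with center $x$ and radius $r$ is denoted by $B(x,r)$.
Balls and Lipschitz constants refer to the given metric $d$.
A {\em matrix} on a set $X$ is a function $A: X \times X \to \RR$,
and $A^t$ is its transpose.
A {\em directed distance} is a nonnegative matrix with zero diagonal.
It is a {\em directed metric} if it satisfies the triangle inequality,
and a {\em pseudometric} if it is moreover symmetric.
The word {\em metric} has its usual meaning.
A {\em power of two} is a number $2^i$ with $i \in \ZZ$.
Constants hidden in $O(\cdot)$ are absolute.

\section{Tight spans and exchange numbers}\label{sec:exchange}

In this section we state the main theorem and reduce it to
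a statement on finite matrices.
Let $\mu$ be a directed distance on a finite set $S$,
and consider the polyhedron
\[
\{ (u,v) \in \RR^S \times \RR^S \mid
u(s) + v(t) \geq \mu(s,t) \ (s,t \in S) \}.
\]
The {\em directed tight span} $T_\mu$ consists of the minimal elements
of its nonnegative part.
The {\em tropical polytope} $\bar Q_\mu$ consists of the minimal elements
of the whole polyhedron, where $(u,v)$ is identified with $(u+c,v-c)$
for constants $c$; see \cite{HK}.
The {\em tropical rank} of $-\mu$ is the largest $k$ such that
some $k \times k$ submatrix of $\mu$ has a unique
perfect matching of maximum weight~\cite{DSS}.

\begin{Thm}\label{thm:main}
For every $\lambda \geq 2$ there are $L, n \leq 2^{\lambda^{O(1)}}$
with the following property.
Every metric space $(X,d)$ with doubling constant $\lambda$ has
a metric $d^*$ such that $d \leq d^* \leq L d$ and
\begin{itemize}
\item[{\rm (1)}] $(X,d^*)$ and its tight span
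have combinatorial dimension at most $n$, and
\item[{\rm (2)}] for the restriction $\mu$ of $d^*$ to any finite subset,
$\dim T_\mu \leq n$, $\dim \bar Q_\mu \leq n-1$,
and the tropical rank of $-\mu$ is at most $n$.
\end{itemize}
In particular, $(X,d)$ embeds with distortion at most $L$
into an injective metric space of combinatorial dimension at most $n$.
\end{Thm}

Let $A$ be a matrix on $X$.
A finite family of pairs $(p_i,q_i) \in X \times X$ is called {\em strict} if
\begin{equation}\label{eqn:strict}
A(p_i,q_i) + A(p_j,q_j) > A(p_i,q_j) + A(p_j,q_i) \quad (i \neq j).
\end{equation}
The {\em exchange number} $\ex(A)$ is the supremum of the sizes
of strict families.
We will derive Theorem~\ref{thm:main} from the following proposition,
whose proof occupies Sections~\ref{sec:coordinates} and \ref{sec:distance}.

\begin{Prop}\label{prop:matrix}
For every $\lambda \geq 2$ there are $L, n \leq 2^{\lambda^{O(1)}}$ such that
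every finite subspace $(X,d)$ of a space with doubling constant $\lambda$
has a matrix $A$ with $d \leq A \leq L d$ and $\ex(A) \leq n$.
\end{Prop}

\subsection{Basic properties}
The exchange number behaves under tropical sums and products
as the tropical rank does; compare \cite{AGG}.
\begin{Lem}\label{lem:operations}
Let $A$ and $A'$ be matrices on $X$.
\begin{itemize}
\item[{\rm (1)}] $\ex(A^t) = \ex(A)$ and
$\ex(\max\{A,A'\}) \leq \ex(A) + \ex(A')$.
\item[{\rm (2)}] If a matrix $M$ on a set $Y$ has the form
\[
M(x,y) = \sup_{p,q \in X} \{ u(x,p) + A(p,q) + v(q,y) \}
\]
with real-valued $u$ and $v$, then $\ex(M) \leq \ex(A)$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). For the first claim, reverse all pairs.
For the second, take a strict family for $\max\{A,A'\}$.
The pairs with $A \geq A'$ are strict for $A$,
and the others are strict for $A'$.

(2). Take a strict family $(x_i,y_i)$ for $M$.
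Choose $\eta > 0$ so that all its inequalities (\ref{eqn:strict})
hold with a margin greater than $2\eta$.
Let $(p_i,q_i)$ attain the supremum for $M(x_i,y_i)$ up to $\eta$.
We have $M(x_i,y_j) \geq u(x_i,p_i) + A(p_i,q_j) + v(q_j,y_j)$.
Substitute these estimates in (\ref{eqn:strict}).
The terms with $u$ and $v$ cancel, and so $(p_i,q_i)$ is strict for $A$.
\end{proof}

\begin{Lem}\label{lem:dimension}
\begin{itemize}
\item[{\rm (1)}] A metric space $(X,d)$ and its tight span
have combinatorial dimension at most $\ex(d)$.
\item[{\rm (2)}] For a directed distance $\mu$ on a finite set,
$\dim T_\mu$, $\dim \bar Q_\mu + 1$, and the tropical rank of $-\mu$
are at most $\ex(\mu)$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). Let $S \subseteq X$ be finite, and let $f \in E(S)$.
Join $p,q \in S$ when $f(p) + f(q) = d(p,q)$.
The dimension of the smallest face containing $f$ is the number of
bipartite components of this graph, which has no isolated vertex;
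see \cite{Dress} or \cite[Section 4]{DL}.
Choose an edge $(p_i,q_i)$ in each component.
Since $d(p_i,q_j) < f(p_i) + f(q_j)$ for $i \neq j$, these edges
form a strict family.
This proves the claim for $X$.

For $f,g \in E(X)$, the number $\sup_{p,q} \{ -f(p) + d(p,q) - g(q) \}$
equals both $\sup (g-f)$ and $\sup (f-g)$, and so equals $\|f-g\|_\infty$.
Thus the claim for $E(X)$ follows from Lemma~\ref{lem:operations}~(2).

(2). The tropical rank of $-\mu$ equals
$\dim \bar Q_\mu + 1$~\cite[Theorem 4.2]{DSS},
and is at least $\dim T_\mu$~\cite[Section 2.5]{HK}.
The edges of a unique maximum perfect matching form a strict family.
\end{proof}

\subsection{Restoring the triangle inequality}
\begin{Lem}\label{lem:metric}
Let $(X,d)$ be a finite metric space, and let $A$ be a matrix
with $d \leq A \leq Ld$.
Then there is a metric $d^*$ with $d \leq d^* \leq Ld$
and $\ex(d^*) \leq 2 \ex(A)$.
\end{Lem}
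\begin{proof}
For $p \in X$, let $F_p(y) = \max_{q} \{ A(p,q) - L d(q,y) \}$.
This function is $L$-Lipschitz, and satisfies $F_p(p) = 0$
and $F_p(y) \geq d(p,y)$.
Hence $M(x,y) = \max_p \{ F_p(y) - F_p(x) \}$ is a directed metric
with $d \leq M \leq Ld$.
It has the form of Lemma~\ref{lem:operations}~(2), with
$u(x,p) = -F_p(x)$ and $v = -Ld$.
So $d^* = \max\{M, M^t\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:matrix}]
Take $L$ and $n$ from the proposition.
The matrices $M$ on $X$ with $d \leq M \leq Ld$ form
a compact set in the product topology.
For finite $S \subseteq X$, consider those $M$ whose restriction to $S$
is a metric of exchange number at most $2n$.
They form a closed set, since (\ref{eqn:strict}) is an open condition.
This set is nonempty by Lemma~\ref{lem:metric}, and it decreases as $S$ grows.
Hence some $d^*$ belongs to all these sets.
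It is a metric with $\ex(d^*) \leq 2n$.
Lemma~\ref{lem:dimension} gives the theorem, with $2n$ in place of $n$.
\end{proof}

\section{Local coordinates}\label{sec:coordinates}

In this section and the next, $(X,d)$ is a finite subspace of a space
with doubling constant $\lambda$, and $|X| \geq 2$.
We use the doubling property only through the following
standard {\em packing bound}:
for $C \geq 2$, a set of diameter at most $Cs$ whose points are
more than $s$ apart has at most $\lambda^{O(\log C)}$ elements.
We fix
\[
\eps = 10^{-6}, \qquad \beta = 10^{-3}.
\]
Section~\ref{subsec:packing} draws two consequences of the packing bound.
Section~\ref{subsec:regions} covers $X$, at all scales, by boundedly many
nested families of sets.
Section~\ref{subsec:stacks} attaches functions to these sets and decides
where they expire.

\subsection{Consequences of the packing bound}\label{subsec:packing}
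The first lemma combines Assouad's coloring of a net~\cite{Assouad}
with a Whitney-type covering.
\begin{Lem}\label{lem:whitney}
There is an integer $m \leq \lambda^{O(1)}$, depending only on $\lambda$,
with the following property.
For every nonzero $1$-Lipschitz function $\delta \geq 0$ on $X$,
there is a nonempty family $\cG$ of at most $m$ functions such that
\begin{itemize}
\item[{\rm (1)}] each $g \in \cG$ is $1$-Lipschitz and
$\delta/8 \leq g \leq \delta/2$, and
\item[{\rm (2)}] if $d(x,y) \leq \delta(x)/4$, then
$g(x) - g(y) \geq d(x,y) - \eps \delta(x)/2$ for some $g \in \cG$.
\end{itemize}
\end{Lem}
\begin{proof}
Take a maximal set $H \subseteq \{\delta > 0\}$ such that
$d(h,h') > (\eps/8) \max\{\delta(h), \delta(h')\}$
for distinct $h,h' \in H$.
Join $h$ and $h'$ if the balls $B(h,\delta(h)/2)$ and $B(h',\delta(h')/2)$ meet.
In this case $\delta(h)/3 \leq \delta(h') \leq 3\delta(h)$
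and $d(h,h') \leq 2\delta(h)$.
By the packing bound this graph has degrees at most $\lambda^{O(1)}$,
and so it has a proper coloring with $m \leq \lambda^{O(1)}$ colors.
Put $\phi_h = \delta(h)/2 - d(h,\cdot)$, and note that $\phi_h \leq \delta/2$.
For each color, let $g$ be the maximum of $\delta/8$ and
the functions $\phi_h$ of that color.
Then (1) holds.

For (2) we may assume $\delta(x) > 0$.
By maximality there is $h \in H$ with $d(x,h) \leq \eps\delta(x)/4$.
On $B(x,\delta(x)/4)$ we have $\phi_h \geq \delta(x)/5 > \delta/8$,
and the other $\phi_{h'}$ of the same color are negative there.
So the corresponding $g$ equals $\phi_h$ on this ball.
Hence $g(x) - g(y) = d(h,y) - d(h,x) \geq d(x,y) - 2d(x,h)$.
\end{proof}

\begin{Lem}\label{lem:increment}
There is an integer $N \leq \lambda^{O(1)}$, depending only on $\lambda$,
with the following property.
Let $B$ be a ball of radius $10r$, and let
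$0 = \sigma_0 \leq \sigma_1 \leq \cdots \leq \sigma_k \leq d$ be pseudometrics.
If each difference $\sigma_i - \sigma_{i-1}$ exceeds $\eps r$
somewhere on $B \times B$, then $k < N$.
\end{Lem}
\begin{proof}
Take $H \subseteq B$ with $|H| \leq \lambda^{O(1)}$ such that
every point of $B$ is within $\eps r/8$ of $H$.
Moving two points into $H$ changes each $\sigma_i$ by at most $\eps r/4$.
So the sum of $\sigma_i$ over $H \times H$ grows
by more than $\eps r/2$ at each step.
This sum is at most $20 r |H|^2$.
\end{proof}

Having fixed $m$ and $N$, we put
\[
w_* = \eps^{2N}, \qquad \Lambda = \eps^{-2} w_*^{-1}.
\]

\subsection{Regions}\label{subsec:regions}
A {\em scale} is a power of two $r$ such that $r/32 < d(x,y) \leq r/16$
for some $x,y \in X$.
For each scale $r$, take a maximal set $Z_r$ of points
that are more than $r/2$ apart.
We partition the pairs $(z,r)$ with $z \in Z_r$ into {\em classes},
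so that any distinct $(z,r)$ and $(z',r')$ in one class with $r' \leq r$ satisfy
\begin{equation}\label{eqn:class}
\mbox{either} \quad r' \leq r/(16\Lambda),
\quad \mbox{or} \quad r' = r \ \mbox{ and } \ d(z,z') > 4\Lambda r.
\end{equation}
To do this, sort the scales by the residue of $\log_2 r$ modulo
$\lceil \log_2 (16\Lambda) \rceil$, and color each $Z_r$ greedily.
The number of classes is
$\lambda^{O(\log \Lambda)} \leq 2^{\lambda^{O(1)}}$.

We fix one class until the last proof of Section~\ref{sec:distance}.
Its balls can be made nested by an absorption argument
of the kind used in \cite{LS}.
\begin{Lem}\label{lem:regions}
For each $(z,r)$ in the class there is a set $\Omega$ with
$B(z,r) \subseteq \Omega \subseteq B(z,2r)$ such that,
for each $(z',r')$ in the class with $r' < r$,
the ball $B(z',\Lambda r')$ is contained in $\Omega$ or disjoint from $\Omega$.
\end{Lem}
\begin{proof}
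Start with $B(z,r)$, and go through the smaller radii $r'$ of the class
in decreasing order.
At step $r'$, add all balls $B(z',2\Lambda r')$, with $(z',r')$ in the class,
that meet the present set.
Each new point is within $4\Lambda r'$ of the present set.
By (\ref{eqn:class}), the steps below any radius $\rho$ of the class
together enlarge the set by at most $\rho/2$.
This gives $\Omega \subseteq B(z,2r)$.
The balls considered at one step are pairwise disjoint.
So a ball $B(z',2\Lambda r')$ that is not added
misses the set obtained at step $r'$,
and then $B(z',\Lambda r')$ misses the final set.
\end{proof}

We call these sets {\em regions}.
A region $\Omega$ carries its center $z_\Omega$ and its radius $r_\Omega$,
and regions with different labels are regarded as different.
We write $\Omega' \prec \Omega$ if they meet and $r_{\Omega'} < r_\Omega$;
then $\Omega' \subseteq \Omega$.
Distinct regions of equal radius are disjoint.
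Hence the regions containing a given point form a chain under $\prec$.
The {\em parent} of a region is the least region above it, if there is one.

The {\em depth} in $\Omega$ is the function
\[
\delta_\Omega(x) = \min\{ r_\Omega,\ d(x, X \setminus \Omega) \},
\]
where $d(x,\emptyset) = \infty$.
It is $1$-Lipschitz, and it is positive exactly on $\Omega$.
By Lemma~\ref{lem:regions} and (\ref{eqn:class}), we have
\begin{equation}\label{eqn:deep}
r_{\Omega'} \leq 2\delta_\Omega(x)/\Lambda = 2\eps^2 w_* \delta_\Omega(x)
\quad (\Omega' \prec \Omega,\ x \in B(z_{\Omega'}, 3r_{\Omega'})).
\end{equation}
Let $\cG_\Omega$ be the family given by Lemma~\ref{lem:whitney}
for $\delta = \delta_\Omega$.

\subsection{Stacks and expiration}\label{subsec:stacks}
We assign to each region $\Omega$ a sequence of regions, its {\em stack},
proceeding from larger regions to smaller ones.
Let $(\Omega^1,\ldots,\Omega^k)$ be the stack of the parent of $\Omega$,
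with $k=0$ if there is no parent.
Put $\sigma_0 = 0$ and
\[
\sigma_i(x,y) = \max \{ |g(x) - g(y)| \mid
g \in \cG_{\Omega^1} \cup \cdots \cup \cG_{\Omega^i} \} \quad (1 \leq i \leq k).
\]
Let $j$ be the least index in $\{1,\ldots,k\}$ such that
\begin{equation}\label{eqn:test}
\sigma_j(x,y) \leq \sigma_{j-1}(x,y) + \eps r_\Omega
\quad (x,y \in B(z_\Omega, 10 r_\Omega)),
\end{equation}
and let $j = k+1$ if there is no such index.
The stack of $\Omega$ is $(\Omega^1,\ldots,\Omega^{j-1},\Omega)$.
We call $j$ the {\em level} of $\Omega$, and we write
$\sigma_\Omega = \sigma_{j-1}$.
By Lemma~\ref{lem:increment}, all levels are at most $N$.

If $j \leq k$, then we say that $\Omega$ {\em removes}
$\Omega^j,\ldots,\Omega^k$, and that it {\em replaces} $\Omega^j$.
Each initial segment of a stack is the stack of its last member.
So if $\Omega'$ replaces $\Omega$, then they have the same level
and $\sigma_{\Omega'} = \sigma_\Omega$.
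A removed region does not return to the stack further down.
So the regions that remove a given region are incomparable,
and thus pairwise disjoint.

The next lemma eliminates the additive error in (\ref{eqn:test}).
\begin{Lem}\label{lem:flatten}
For each region $\Omega$ and each $g \in \cG_\Omega$ there is
a $2$-Lipschitz function $g^\circ$ such that
\begin{itemize}
\item[{\rm (1)}] $g \leq g^\circ \leq g + \eps \delta_\Omega/4$, and
\item[{\rm (2)}] if $\Omega'$ replaces $\Omega$, then
$|g^\circ(x) - g^\circ(y)| \leq \sigma_\Omega(x,y) + \eps d(x,y)$
for $x,y \in \Omega'$.
\end{itemize}
\end{Lem}

For a region $\Omega$ of level $j$, we now define
\[
w_\Omega = \eps^{2j}, \qquad
\cF_\Omega = \{ w_\Omega g^\circ \mid g \in \cG_\Omega \} \cup
\{ \eps w_\Omega g \mid g \in \cG_\Omega \}.
\]
Note that $w_* \leq w_\Omega \leq \eps^2$.
Let $\cF$ be the disjoint union of the families $\cF_\Omega$.
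We call $\Omega$ the {\em home} of the members of $\cF_\Omega$.
Let $\cA_\Omega$ be the set of members of $\cF$ whose home is in
the stack of $\Omega$.
These are the {\em current} functions at $\Omega$,
and there are at most $2mN$ of them.
Put
\[
D_\Omega(x,y) = \max \{ |h(x) - h(y)| \mid h \in \cA_\Omega \}.
\]
We say that $f \in \cF$ {\em expires in} $\Omega$ if $\Omega$ removes
the home of $f$.
The result of this section is the following.

\begin{Prop}\label{prop:coordinates}
Let $\Omega$ be a region.
\begin{itemize}
\item[{\rm (1)}] Each $f \in \cF_\Omega$ is $1$-Lipschitz and satisfies
$\eps w_* \delta_\Omega/8 \leq f \leq \delta_\Omega$.
\item[{\rm (2)}] If $d(x,y) \leq \delta_\Omega(x)/4$, then
$D_\Omega(x,y) \geq w_\Omega (d(x,y) - \eps \delta_\Omega(x))$.
\item[{\rm (3)}] If $f$ expires in $\Omega$, then
$|f(x) - f(y)| \leq \eps D_\Omega(x,y) + 2\eps w_\Omega d(x,y)$
for $x,y \in \Omega$.
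\end{itemize}
\end{Prop}

\paragraph{Proof of Lemma~\ref{lem:flatten}.}
We use a localized form of McShane's extension formula.
Write $\sigma = \sigma_\Omega$.
For each region $\Omega'$ replacing $\Omega$ and each $a \in \Omega'$,
put $r_a = r_{\Omega'}$ and
\[
c_a(x) = g(a) - \max \{ \sigma(a,x) + \eps d(a,x),\ 2d(a,x) - 8r_a \}.
\]
Let $g^\circ$ be the maximum of $g$ and all the functions $c_a$.
It is $2$-Lipschitz, since $\sigma \leq d$.
If $d(a,x) > 8r_a$, then $c_a(x) < g(a) - d(a,x) \leq g(x)$.
Otherwise $a,x \in B(z_{\Omega'},10r_a)$, and (\ref{eqn:test}) for $\Omega'$
gives $c_a(x) \leq g(x) + \eps (r_a - d(a,x))$.
Thus we have:
\begin{itemize}
\item[($*$)] If $c_a(x) \geq g(x)$, then $d(a,x) \leq r_a$
and $c_a(x) \leq g(x) + \eps r_a$.
\end{itemize}
In the situation of ($*$), $x$ lies in $B(z_{\Omega'},3r_a)$.
So (1) follows from (\ref{eqn:deep}).

For (2), let $x,y \in \Omega'$.
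Since $c_x(x) = g(x)$, we have $g^\circ(x) = c_a(x) \geq g(x)$
for some point $a$ of a region $\Omega''$ replacing $\Omega$.
By ($*$), $B(z_{\Omega''},3r_a)$ meets $\Omega'$.
If $r_a < r_{\Omega'}$, then Lemma~\ref{lem:regions} would give
$\Omega'' \subseteq \Omega'$, whereas these regions are disjoint.
So, by (\ref{eqn:class}), either $\Omega'' = \Omega'$ or
$r_a \geq 16\Lambda r_{\Omega'}$.
In both cases $d(a,x)$ and $d(a,y)$ are at most $4r_a$.
Hence the maximum in the definition of $c_a$ is attained by its first entry
at both $x$ and $y$.
Therefore
\[
g^\circ(y) \geq c_a(y) \geq g^\circ(x) - \sigma(x,y) - \eps d(x,y).
\]
Exchanging $x$ and $y$ completes the proof. \qed

\paragraph{Proof of Proposition~\ref{prop:coordinates}.}
(1) follows from Lemma~\ref{lem:whitney}~(1) and Lemma~\ref{lem:flatten}.

(2). Take $g \in \cG_\Omega$ as in Lemma~\ref{lem:whitney}~(2).
Since $\delta_\Omega(y) \leq 2\delta_\Omega(x)$, Lemma~\ref{lem:flatten}~(1)
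gives $g^\circ(x) - g^\circ(y) \geq d(x,y) - \eps\delta_\Omega(x)$.
Moreover $w_\Omega g^\circ \in \cA_\Omega$.

(3). The level of the home of $f$ is at least that of $\Omega$.
If it is larger, then $f$ is $2\eps^2 w_\Omega$-Lipschitz.
Otherwise $\Omega$ replaces the home of $f$,
and $f$ is of the form $\eps w_\Omega g$ or $w_\Omega g^\circ$.
The first is $\eps w_\Omega$-Lipschitz.
For the second, Lemma~\ref{lem:flatten}~(2) gives
$|f(x) - f(y)| \leq w_\Omega \sigma_\Omega(x,y) + \eps w_\Omega d(x,y)$.
Each function in the definition of $\sigma_\Omega$ occurs in $\cA_\Omega$
with a coefficient at least $w_\Omega/\eps$.
Hence $w_\Omega \sigma_\Omega \leq \eps D_\Omega$. \qed

\section{A distance with bounded exchange number}\label{sec:distance}

In this section we prove Proposition~\ref{prop:matrix}.
For the fixed class, we construct a matrix with the following properties.
\begin{Prop}\label{prop:class}
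There is a symmetric matrix $A$ on $X$ such that
\begin{itemize}
\item[{\rm (1)}] $0 \leq A \leq 2d$,
\item[{\rm (2)}] $A(x,y) \geq w_\Omega d(x,y)/2$ whenever $x$ lies in
a region $\Omega$ and
$\delta_\Omega(x)/100 \leq d(x,y) \leq \delta_\Omega(x)/4$, and
\item[{\rm (3)}] $\ex(A) \leq 2^{O(mN)}$.
\end{itemize}
\end{Prop}
Roughly speaking, $A(x,y)$ is the maximum of $|f(x) - f(y)|$ over
those $f \in \cF$ that have not expired at the scale of $d(x,y)$.
We change each function in two ways in the regions where it expires.
We add a small bonus, which makes an exchange with a much shorter pair
profitable.
We also put the function into a normal form, so that all expired functions
are assembled from the same few pieces on a small region.

Let $\cF^\pm$ and $\cA_\Omega^\pm$ be obtained from $\cF$ and $\cA_\Omega$
by adding the negative of each member.
By convention $-f$ expires in the same regions as $f$.
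Recall that these regions are pairwise disjoint.
For $f \in \cF^\pm$, define
\[
s_f(x) = \delta_\Omega(x), \qquad e_f(x) = w_\Omega \delta_\Omega(x)
\]
if $f$ expires in a region $\Omega$ containing $x$,
and $s_f(x) = e_f(x) = 0$ otherwise.
The function $s_f$ is $1$-Lipschitz, being a maximum of depths or zero.
If $h \in \cA_\Omega^\pm$ expires in a region $\Omega'$ meeting $\Omega$,
then $\Omega' \prec \Omega$.
So (\ref{eqn:deep}) gives
\begin{equation}\label{eqn:small}
e_h(x) \leq s_h(x) \leq 2\eps^2 w_* \delta_\Omega(x)
\quad (h \in \cA_\Omega^\pm,\ x \in \Omega).
\end{equation}

\subsection{Normal forms}
Let $f \in \cF^\pm$, and let $v$ be one of the two functions
$f$ and $2f + 2\beta e_f$.
We define a function $v^\sharp$ as follows.
If $s_f(x) = 0$, then $v^\sharp(x) = v(x)$.
Otherwise let $\Omega$ be the region containing $x$ in which $f$ expires.
For $a \in \Omega$, let $\gamma(a)$ be the power of two with
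$\eps w_\Omega \delta_\Omega(a)/2 < \gamma(a) \leq \eps w_\Omega \delta_\Omega(a)$.
For $h \in \cA_\Omega^\pm$, let $c(a,h)$ be $v(a) - h(a)$ rounded down
to an integer multiple of $\gamma(a)$.
Then put
\begin{equation}\label{eqn:sharp}
v^\sharp(x) = \max_{a \in B(x,\delta_\Omega(x)/4)} \
\min_{h \in \cA_\Omega^\pm} \{ h^\sharp(x) + c(a,h) \}.
\end{equation}
Each $h \in \cA_\Omega^\pm$ either has $s_h(x) = 0$ or expires in
a region $\Omega' \prec \Omega$ containing $x$.
So this is a recursion along the finite chain of regions containing $x$,
starting from the smallest.
Finally we put
\[
f^\flat = \tfrac12 (2f + 2\beta e_f)^\sharp.
\]
The functions $f^\flat$ and $(-f)^\flat$ are defined separately,
and are in general not negatives of each other.

\begin{Lem}\label{lem:normal}
Let $f$ and $v$ be as above.
\begin{itemize}
\item[{\rm (1)}] $|v^\sharp - v| \leq 4\eps e_f$.
In particular $|f^\flat - f - \beta e_f| \leq 2\eps e_f$.
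\item[{\rm (2)}] Suppose that $f$ expires in $\Omega$, and let $u \in \Omega$.
On the ball $B(u,\delta_\Omega(u)/20)$ we have
\[
v^\sharp = \max_{a \in B(u,\delta_\Omega(u)/10)} \
\min_{h \in \cA_\Omega^\pm} \{ h^\sharp + c(a,h) \}.
\]
The constants in this formula are integer multiples of every
power of two not exceeding $\eps w_\Omega \delta_\Omega(u)/4$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). We use induction along the recursion.
Let $x$ and $\Omega$ be as in (\ref{eqn:sharp}),
and put $\eta = \eps w_\Omega \delta_\Omega(x)$.
Take $a \in B(x,\delta_\Omega(x)/4)$, write $D = D_\Omega(x,a)$,
and let $M(a)$ be the inner minimum in (\ref{eqn:sharp}).
By induction and (\ref{eqn:small}), $|h^\sharp(x) - h(x)| \leq \eta$
for $h \in \cA_\Omega^\pm$.
Also $\gamma(a) \leq 2\eta$.
Since the minimum of $h(x) - h(a)$ over $\cA_\Omega^\pm$ is $-D$, we get
\[
|M(a) - v(a) + D| \leq 3\eta.
\]
By Proposition~\ref{prop:coordinates}~(2), $w_\Omega d(x,a) \leq D + \eta$.
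The function $e_f$ is $w_\Omega$-Lipschitz on $\Omega$.
So Proposition~\ref{prop:coordinates}~(3) gives
\[
|v(a) - v(x)| \leq 2\eps D + (4\eps + 2\beta) w_\Omega d(x,a) \leq D/2 + \eta.
\]
Hence $M(a) \leq v(x) - D/2 + 4\eta$, while $M(x) \geq v(x) - 3\eta$.
This proves (1).

(2). The last two inequalities show that a maximizer $a$ in (\ref{eqn:sharp})
has $D \leq 14\eta$, and thus $d(x,a) \leq 15\eps\delta_\Omega(x)$.
If $d(x,u) \leq \delta_\Omega(u)/20$, then
\[
B(x,15\eps\delta_\Omega(x)) \subseteq B(u,\delta_\Omega(u)/10)
\subseteq B(x,\delta_\Omega(x)/4).
\]
This gives the formula.
For $a \in B(u,\delta_\Omega(u)/10)$ we have
$\gamma(a) > \eps w_\Omega \delta_\Omega(u)/4$, which gives the last claim.
\end{proof}

\subsection{The distance and its properties}
For $f \in \cF^\pm$, we write $x \sim_f y$ if
\[
d(x,y) \leq \max\{ s_f(x), s_f(y) \}/100.
\]
This relation is reflexive and symmetric, and it is the same for $f$ and $-f$.
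Define
\begin{equation}\label{eqn:A}
A(x,y) = \max \left( \{0\} \cup
\{ f^\flat(x) + (-f)^\flat(y) \mid f \in \cF^\pm,\ x \not\sim_f y \} \right).
\end{equation}
Then $A$ is symmetric and has zero diagonal.
We say that $f$ {\em attains} $A(x,y)$ if $x \not\sim_f y$ and
$A(x,y) = f^\flat(x) + (-f)^\flat(y)$.

\paragraph{Proof of Proposition~\ref{prop:class}~(1) and (2).}
Suppose $x \not\sim_f y$.
Then $e_f(x), e_f(y) \leq 100 d(x,y)$.
By Lemma~\ref{lem:normal}~(1), the term of $f$ in (\ref{eqn:A}) is at most
$(1 + 200(\beta + 2\eps)) d(x,y) \leq 2d(x,y)$.
This proves (1).
In the situation of (2), we have $x \not\sim_h y$ for all
$h \in \cA_\Omega^\pm$ by (\ref{eqn:small}).
Since $h^\flat \geq h$ for all $h$, we get $A(x,y) \geq D_\Omega(x,y)$.
Now apply Proposition~\ref{prop:coordinates}~(2). \qed

\medskip
For (3) we need two more lemmas.

\begin{Lem}\label{lem:estimates}
Let $f \in \cF^\pm$ and $x,y \in X$.
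\begin{itemize}
\item[{\rm (1)}] $|f^\sharp(x) - f^\sharp(y)| \leq A(x,y)$.
\item[{\rm (2)}] If $d(x,y) \leq \max\{s_f(x), s_f(y)\}/20$, then
$|f^\flat(x) - f^\flat(y)| \leq A(x,y)/2$.
\item[{\rm (3)}] If $f$ attains $A(x,y)$, then there are no points
$x',y'$ with $x \sim_f x' \sim_f y' \sim_f y$.
\item[{\rm (4)}] If $f \in \cF_\Omega$, then $(-f)^\flat \leq 0$ and
$f \leq f^\flat \leq 2\delta_\Omega$.
If moreover $y \notin \Omega$, then $A(x,y) \geq f^\flat(x)$.
\end{itemize}
\end{Lem}
\begin{proof}
We begin with an observation.
Suppose that $x \neq y$ and $d(x,y) \leq \max\{s_f(x), s_f(y)\}/20$.
Then $x$ and $y$ lie in one of the balls of Lemma~\ref{lem:normal}~(2),
for a region $\Omega$ in which $f$ expires.
Maxima and minima do not increase differences.
So for $v = f$ and for $v = 2f + 2\beta e_f$ we have
\begin{equation}\label{eqn:lattice}
|v^\sharp(x) - v^\sharp(y)| \leq
\max_{h \in \cA_\Omega^\pm} |h^\sharp(x) - h^\sharp(y)|.
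\end{equation}

(1). We may assume $x \neq y$.
Lemma~\ref{lem:normal}~(1) gives $f^\sharp \leq f^\flat$ and
$-f^\sharp \leq (-f)^\flat$, because $\beta \geq 6\eps$.
This settles the case $x \not\sim_f y$.
If $x \sim_f y$, then we use (\ref{eqn:lattice}) and induction on $\Omega$.
Indeed, each $h \in \cA_\Omega^\pm$ with $x \sim_h y$ expires in
a region $\Omega' \prec \Omega$ containing $x$ and $y$.

(2). Apply (\ref{eqn:lattice}) to $v = 2f + 2\beta e_f$, and use (1).

(3). Since $s_f$ is $1$-Lipschitz, $x \sim_f x'$ implies
$d(x,x') \leq s_f(x)/99$.
So a chain of three steps would give
$d(x,y) \leq ((100/99)^3 - 1) s_f(x) \leq s_f(x)/20$.
Put $s = \max\{s_f(x), s_f(y)\}$.
Then $s/100 < d(x,y) \leq s/20$, and $x,y$ lie in a region $\Omega$
in which $f$ expires.
Proposition~\ref{prop:class}~(2) gives $A(x,y) \geq w_\Omega s/200$.
By (2) and Lemma~\ref{lem:normal}~(1),
\begin{align*}
f^\flat(x) + (-f)^\flat(y)
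& \leq A(x,y)/2 + f^\flat(y) + (-f)^\flat(y) \\
& \leq A(x,y)/2 + (2\beta + 4\eps) w_\Omega s \ < \ A(x,y),
\end{align*}
since $2\beta + 4\eps < 1/400$.
This is a contradiction.

(4). Outside $\Omega$, the functions $f$, $s_f$, $f^\flat$,
and $(-f)^\flat$ vanish.
Inside $\Omega$, the first claim follows from Lemma~\ref{lem:normal}~(1),
Proposition~\ref{prop:coordinates}~(1), and (\ref{eqn:small}).
For the second claim we may assume $x \in \Omega$.
Then $s_f(y) = 0$ and $s_f(x) \leq \delta_\Omega(x) \leq d(x,y)$.
So $x \not\sim_f y$, and the term of $f$ in (\ref{eqn:A}) is $f^\flat(x)$.
\end{proof}

From (4), Proposition~\ref{prop:coordinates}~(1), and (\ref{eqn:deep}),
we obtain
\begin{equation}\label{eqn:exit}
A(x,y) \geq \eps w_* \delta_\Omega(x)/8 \geq 6 r_{\Omega'}
\quad (x \in \Omega' \prec \Omega,\ y \notin \Omega).
\end{equation}
The next lemma is the source of exact ties.
Put $\tau = 4^{4mN}$.

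\begin{Lem}\label{lem:pieces}
For each region $R$ there is a set $\Theta$ of at most $\tau$ functions on $R$
with the following property.
If $f \in \cF^\pm$ expires in a region $\Omega \succ R$,
then the restriction of $f^\flat$ to $R$ is a maximum of finitely many
functions $\theta + c$ with $\theta \in \Theta$ and $c \in \RR$.
\end{Lem}
\begin{proof}
We may assume that $R$ has a parent $P$.
Put $z = z_R$ and $\gamma = 8r_R$, which is a power of two.
An {\em atom} is the restriction to $R$ of a function $h^\sharp + i\gamma$
with $h \in \cA_P^\pm$ and $i \in \ZZ$.
Let ${\cal L}$ be the set of functions obtained from atoms
by taking finite maxima and minima.
We claim:
\begin{itemize}
\item[($*$)] If $f$ expires in $\Omega \succ R$, then
the restrictions of $f^\sharp$ and $2f^\flat$ to $R$ belong to ${\cal L}$.
\end{itemize}
By (\ref{eqn:deep}) we have $R \subseteq B(z,\delta_\Omega(z)/20)$ and
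$\gamma \leq \eps w_\Omega \delta_\Omega(z)/4$.
So Lemma~\ref{lem:normal}~(2) expresses both functions on $R$ by maxima and
minima of functions $h^\sharp + i\gamma$ with $h \in \cA_\Omega^\pm$.
Each such $h$ either belongs to $\cA_P^\pm$ or expires in a region $\Omega'$
with $R \prec \Omega' \prec \Omega$.
Thus ($*$) follows by induction on $\Omega$.

By distributivity, each member of ${\cal L}$ is a maximum of minima of atoms.
Consider one such minimum.
After subtracting a multiple of $\gamma$, we may assume that
its value at $z$ lies in $[0,\gamma)$.
By Lemma~\ref{lem:estimates}~(1) and $A \leq 2d$,
each atom varies by at most $\gamma$ on $R$.
So atoms with value at least $3\gamma$ at $z$ can be dropped from the minimum.
For each $h$ we need only the atom with the smallest constant.
Hence each $h \in \cA_P^\pm$ is absent or occurs with one of three constants.
Since $|\cA_P^\pm| \leq 4mN$, there are at most $\tau$ such minima.
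Their halves form $\Theta$.
\end{proof}

\subsection{Bounding strict families}

\paragraph{Proof of Proposition~\ref{prop:class}~(3).}
Take a strict family of $t$ pairs $(p_i,q_i)$.
Since $A \geq 0$, at most one of them has $A(p_i,q_i) = 0$, and we discard it.
For each other pair, choose $f_i \in \cF^\pm$ attaining $A(p_i,q_i)$.
Reversing all pairs preserves strictness and turns $f_i$ into $-f_i$.
So we can keep at least $(t-1)/2$ pairs and assume $f_i \in \cF$ for all of them.
Let $\Omega_i$ be the home of $f_i$, and write
\[
U_i = f_i^\flat, \qquad V_i = (-f_i)^\flat, \qquad
A_i = A(p_i,q_i) = U_i(p_i) + V_i(q_i).
\]

{\em Step 1: each function is used at most three times.}
Suppose that $f_i = f_j = f$ with $i \neq j$.
Then $p_i \sim_f q_j$ or $p_j \sim_f q_i$, since otherwise the terms of $f$
would give $A(p_i,q_j) + A(p_j,q_i) \geq A_i + A_j$.
So the indices using $f$ carry a tournament in which
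$i \to j$ implies $p_i \sim_f q_j$.
Any tournament on four vertices contains a triple with
$i \to j$, $j \to l$, and $i \to l$.
This gives $p_j \sim_f q_l \sim_f p_i \sim_f q_j$,
contrary to Lemma~\ref{lem:estimates}~(3).
Since $|\cF_\Omega| \leq 2m$, we can now keep $t' \geq (t-1)/(12m)$ pairs
with distinct homes.

{\em Step 2: many homes are nested.}
If $q_j \notin \Omega_i$, then Lemma~\ref{lem:estimates}~(4) gives
$A(p_i,q_j) \geq U_i(p_i) \geq A_i$.
So, by strictness, $q_j \in \Omega_i$ or $q_i \in \Omega_j$ for $i \neq j$.
Hence some point $q_j$ lies in $k \geq (t'-1)/2$ homes.
We keep the pairs with these homes, and renumber them so that
\[
\Omega_1 \succ \Omega_2 \succ \cdots \succ \Omega_k.
\]
It remains to show $k \leq 2\tau + N + 3$.
We may assume $k \geq 4$.

{\em Step 3: the last pair is short.}
Put $(p,q) = (p_k,q_k)$ and $R = \Omega_{k-2}$.
By Lemma~\ref{lem:estimates}~(4), $0 < A_k \leq 2\delta_{\Omega_k}(p)$.
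So $p \in \Omega_k$ and $A_k \leq 2r_{\Omega_k}$.
By (\ref{eqn:exit}), this forces $q \in \Omega_{k-1}$.
Thus $p,q \in \Omega_{k-1} \prec R$, and (\ref{eqn:exit}) gives
\begin{equation}\label{eqn:far}
A(p,y) \geq 3A_k, \qquad A(q,y) \geq 3A_k \quad (y \notin R).
\end{equation}
Let $I$ be the set of indices $i \leq k-3$ such that $\Omega_i$ is not
in the stack of $\Omega_{k-3}$.
Then $|I| \geq k - 3 - N$.
For $i \in I$, the function $f_i$ expires in a region above $R$.
By (\ref{eqn:deep}), we have $s_{f_i} \geq e_{f_i} \geq r_R/(2\eps^2)$ on $R$.
Therefore any two points of $R$ are related by $\sim_{f_i}$.
Moreover, by Lemma~\ref{lem:normal}~(1),
\begin{equation}\label{eqn:bonus}
U_i(q) + V_i(q) \geq \beta e_{f_i}(q) \geq 4r_R \geq 2A_k.
\end{equation}

{\em Step 4: for each $i \in I$, we have $p_i \in R$ or $q_i \in R$.}
Suppose not, and write $\sim$ for $\sim_{f_i}$.
We show that $A(p_i,q) + A(p,q_i) \geq A_i + A_k$,
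which contradicts strictness.
Since $p \sim q$, Lemma~\ref{lem:estimates}~(2) shows that
each of $U_i$ and $V_i$ changes by at most $A_k/2$ from $p$ to $q$.

Suppose first that $p_i \not\sim q$ and $p \not\sim q_i$.
By (\ref{eqn:bonus}),
\[
A(p_i,q) + A(p,q_i) \geq U_i(p_i) + V_i(q) + U_i(p) + V_i(q_i)
\geq A_i + 2A_k - A_k/2.
\]
Suppose next that $p \sim q_i$.
Then $p_i \not\sim q$ by Lemma~\ref{lem:estimates}~(3).
So Lemma~\ref{lem:estimates}~(2) gives
\[
A(p_i,q) \geq U_i(p_i) + V_i(q) \geq A_i - A(p,q_i)/2 - A_k/2.
\]
Add $A(p,q_i)$ to both sides, and use $A(p,q_i) \geq 3A_k$ from (\ref{eqn:far}).
Suppose finally that $p_i \sim q$.
In the same way we get $p \not\sim q_i$ and
$A(p,q_i) \geq A_i - A(p_i,q)/2 - A_k/2$, and we use $A(p_i,q) \geq 3A_k$.

{\em Step 5: $|I| \leq 2\tau$.}
Suppose that more than $\tau$ indices $i \in I$ have $q_i \in R$.
By Lemma~\ref{lem:pieces}, each of them has $\theta_i \in \Theta$ and
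$c_i \in \RR$ such that $V_i \geq \theta_i + c_i$ on $R$, with equality at $q_i$.
Two of these indices $i \neq j$ have $\theta_i = \theta_j$, and then
\[
V_i(q_j) + V_j(q_i) \geq V_i(q_i) + V_j(q_j).
\]
Since $q_j \sim_{f_i} q_i$, Lemma~\ref{lem:estimates}~(3) gives
$p_i \not\sim_{f_i} q_j$. Likewise $p_j \not\sim_{f_j} q_i$.
Hence $A(p_i,q_j) + A(p_j,q_i) \geq A_i + A_j$, a contradiction.
The same argument with $U_i$ in place of $V_i$ shows that
at most $\tau$ indices $i \in I$ have $p_i \in R$.
By Step 4, $|I| \leq 2\tau$.

Thus $k \leq 2\tau + N + 3$, and $t \leq 12m(2k+1) + 1 \leq 2^{O(mN)}$. \qed

\paragraph{Proof of Proposition~\ref{prop:matrix}.}
Let $A'$ be the maximum, over all classes, of the matrices
in Proposition~\ref{prop:class}.
Then $A' \leq 2d$, and $\ex(A') \leq 2^{\lambda^{O(1)}}$
by Lemma~\ref{lem:operations}~(1).
For $x \neq y$, take the scale $r$ with $r/32 < d(x,y) \leq r/16$,
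and take $z \in Z_r$ with $d(x,z) \leq r/2$.
The region $\Omega$ of $(z,r)$ satisfies $r/2 \leq \delta_\Omega(x) \leq r$.
So Proposition~\ref{prop:class}~(2), for the class of $(z,r)$, gives
$A'(x,y) \geq w_* d(x,y)/2$.
Hence the matrix $(2/w_*) A'$ has the required properties,
with $L = 4/w_*$. \qed

\section{Embeddings, tropical matrices, and multicommodity flows}
\label{sec:applications}

In this section we draw three consequences of Theorem~\ref{thm:main},
and then discuss its limits.
Let $(H,d)$ be the Heisenberg group with its Carnot--Carath\'eodory metric,
and let $d^*$ be the metric on $H$ given by the theorem.
The tight span of $(H,d^*)$ contains a bi-Lipschitz copy of $(H,d)$.
So the non-embedding theorems of \cite{CK,Pauls}, recalled in the introduction,
answer our second question.

\begin{Cor}\label{cor:heisenberg}
There is an injective metric space of finite combinatorial dimension
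that has no bi-Lipschitz embedding into $L_1$ or into any CAT(0) space.
\end{Cor}

The {\em Barvinok rank} of $-A$ is the least $k$ such that
$A(x,y) = \max_{1 \leq i \leq k} \{ u_i(x) + v_i(y) \}$
for some functions $u_i, v_i$.
It is not bounded in terms of the tropical rank~\cite{DSS}.
The next corollary shows that this gap occurs for metrics,
and survives every bounded multiplicative perturbation.

\begin{Cor}\label{cor:barvinok}
There is an integer $n$ with the following property.
For all $k, C \geq 1$ there is a finite metric $\mu$ such that
$-\mu$ has tropical rank at most $n$, while $-A$ has Barvinok rank
greater than $k$ for every matrix $A$ with $\mu \leq A \leq C\mu$.
\end{Cor}
\begin{proof}
Take $n$ from Theorem~\ref{thm:main} for $H$, and let $\mu$ be
the restriction of $d^*$ to a finite subset.
Suppose that $\mu \leq A \leq C\mu$ and
$A(x,y) = \max_{i \leq k} \{u_i(x) + v_i(y)\}$.
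The functions $\hat v_i(x) = \max_y \{ v_i(y) - C\mu(x,y) \}$ are
$C$-Lipschitz for $\mu$, and $v_i \leq \hat v_i \leq -u_i$.
Hence $\mu(x,y) \leq \max_i \{ \hat v_i(y) - \hat v_i(x) \}$.
So $(\hat v_1,\ldots,\hat v_k)$ embeds $\mu$ into $l_\infty^k$
with distortion at most $C$.
If this were possible for all finite subsets, then by compactness
$H$ would have a bi-Lipschitz embedding into $\RR^k$.
This contradicts \cite{Pansu,Semmes}.
\end{proof}

Next let $(V,E)$ be a directed graph with nonnegative integer capacities $c$,
and let $\mu$ be a metric on a set $S \subseteq V$ of terminals.
A {\em multiflow} assigns nonnegative amounts to directed paths between
distinct terminals, subject to the capacities.
A unit of flow from $s$ to $t$ has value $\mu(s,t)$.
Let $\nu(\mu)$ be the maximum total value.
The complex $T_\mu$ carries a directed metric $D_\infty$ and contains
an isometric copy of $(S,\mu)$.
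Hirai and Koichi~\cite[Theorem 4.1]{HK} proved that $\nu(\mu)$ is the optimal
value of the following facility location problem for $T = T_\mu$:
\begin{equation}\label{eqn:location}
\mbox{Minimize} \ \sum_{xy \in E} c(xy) D_\infty(\rho(x),\rho(y))
\quad \mbox{over all maps $\rho: V \to T$ fixing $S$.}
\end{equation}
The dimension of $T_\mu$ can grow linearly with $|S|$,
even for points on a circle.
Since $\mu \leq \mu^* \leq L\mu$ implies
$\nu(\mu) \leq \nu(\mu^*) \leq L\nu(\mu)$, we obtain the following.

\begin{Cor}\label{cor:flow}
Let $\mu$ be a metric with doubling constant $\lambda$ on a finite set $S$,
and let $L, n$ be as in Theorem~\ref{thm:main}.
There is a directed tight span $T \supseteq S$ of dimension at most $n$
such that, for every network with terminal set $S$,
the optimal value of $(\ref{eqn:location})$ lies between
$\nu(\mu)$ and $L\nu(\mu)$.
\end{Cor}

\begin{Rem}
The theorem does not extend to all directed metrics $\mu$
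for which $\mu + \mu^t$ is doubling.
Let $K = \{ (u,t) \in \RR^2 \times \RR \mid \|u\|_2 \leq t \}$, and let
$\mu(x,y)$ be the Euclidean distance from $y-x$ to $K$.
This is a directed metric, and $\mu + \mu^t$ comes from a norm on $\RR^3$.
For distinct unit vectors $u_1,\ldots,u_k$, put $p_i = (u_i,0)$ and
$q_i = (-u_i,t)$, with $t$ slightly less than $2$.
Then $\mu(p_i,q_j)$ is positive for $i = j$ and zero for $i \neq j$.
The same holds for every $\mu^*$ with $\mu \leq \mu^* \leq L\mu$.
So the finite submatrices of $-\mu^*$ have unbounded tropical rank.
\end{Rem}

\begin{Rem}
The circle shows that we cannot take $L = 1$.
Also $n$ must grow at least like $\log \lambda$.
Indeed, by Kirchheim's differentiation theorem~\cite{Kirchheim},
a metric bi-Lipschitz equivalent to the Euclidean metric of $\RR^k$
has rescalings that converge pointwise to the metric of a norm.
Such a norm has combinatorial dimension at least $k$,
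and upper bounds on the combinatorial dimension pass to pointwise limits;
see \cite[Section 4]{DL}.
Our upper bound $2^{\lambda^{O(1)}}$ is far from this.
We do not know the optimal dimension, nor whether $L$ can be taken
arbitrarily close to $1$ when $n$ is allowed to depend on $L$.
\end{Rem}

\end{document}
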